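\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\lessapprox}
\newcommand{\Var}{\operatorname{Var}}

\title{Frequency entrainment in heterogeneous oscillatory media\\ of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reaction-diffusion systems with a stable homogeneous oscillation, perturbed by an arbitrary small, time-independent heterogeneity. Assuming that the frequency of long waves depends quadratically on their wavenumber, we prove that the medium stays entrained: the phase gradient is bounded for all times by a multiple of the square root of the amplitude of the heterogeneity. The threshold is independent of the size and structure of the medium, in every dimension. On a torus, solutions converge to a single periodic orbit, whose frequency is given to leading order by a Schr\"odinger eigenvalue. Without the assumption on long waves the gradient bound is false. The proof combines the isochronal normal form of Gallay and Scheel with a maximum principle for Laplace transforms of the arrival times of the oscillation.
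\end{abstract}

\section{Introduction and main results}\label{s:1}

An extended oscillatory medium is never made of identical oscillators. In living tissue, in chemical reactors and in lattices of polariton condensates the local frequency varies from place to place, and yet a common rhythm often emerges \cite{Win,Ku,ME}. In a domain of diameter $L$, perturbation theory explains this for heterogeneities below the spectral gap of the Laplacian, which is of order $L^{-2}$. It says nothing about a fixed amount of disorder in a large medium.

This article gives a criterion for entrainment that does not involve the size of the medium. We study
\begin{equation}\label{e:rd}
 u_t=D\Delta u+f(u)+h(x,u),\qquad u(t,x)\in\R^N,\quad x\in\R^n,\quad t\ge0,
\end{equation}
where $D+D^T>0$ and $f,h$ are smooth. The heterogeneity $h$ will be small, but we assume nothing about its localization, periodicity or statistics. For the homogeneous system we adopt the hypotheses of Gallay and Scheel \cite{GS}.

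\begin{Hypothesis}[Stable oscillation]\label{h:1}
The equation $u_t=f(u)$ has a nonconstant solution $u_*$ of minimal period $T$. All Floquet exponents of $u_t=-k^2Du+f'(u_*(t))u$, $k\in\R^n$, have negative real part, except for a simple exponent $0$ at $k=0$. This exponent continues as $-dk^2+O(k^4)$ with $d>0$.
\end{Hypothesis}

Let $U_*$ be the periodic solution of $-U_t=f'(u_*)^TU$ with $(U_*,u_*')=1$. Then $d$ is the mean over one period of $(U_*,Du_*')$, see \cite{GS}. We also define
\[
 q=\frac1T\int_0^T(U_*,Du_*'')\dd t,\qquad V(x)=\frac1T\int_0^T\big(U_*,h(x,u_*)\big)\dd t .
\]
Formally, $u\approx u_*(\theta)$ solves \eqref{e:rd} if $\theta$ solves the viscous eikonal equation \cite{Ku}
\begin{equation}\label{e:eik}
 \theta_t=1+d\Delta\theta+q|\nabla\theta|^2+V(x).
\end{equation}

\begin{Hypothesis}[Nonlinear dispersion]\label{h:2}
We suppose that $q\neq0$.
\end{Hypothesis}

Fix a small tubular neighborhood $\mathcal U$ of the orbit of $u_*$. Every point of $\mathcal U$ has an asymptotic phase in $\R/T\Z$ under the flow of $u_t=f(u)$. The \emph{phase} $\theta(t,x)$ of a solution with values in $\mathcal U$ is a continuous real lift of the asymptotic phase of $u(t,x)$. Given an integer $K$, we call $(h,u_0)$ \emph{$\mu$-admissible} if $u_0=u_*(\theta_0)+w_0$ and
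\[
 \|h\|_{C^K(\R^n\times\mathcal U)}\le\mu,\qquad\|\nabla\theta_0\|_{L^\infty}\le\sqrt\mu,\qquad\|\nabla^2\theta_0\|_{C^K}+\|w_0\|_{C^K}\le\mu .
\]
The synchronous state $u_0\equiv u_*(0)$ is an example of such initial data.

\begin{Theorem}\label{t:1}
Assume Hypotheses \ref{h:1} and \ref{h:2}. There are $K\in\mathbb N$ and $\mu_0,C>0$, depending only on $n,D,f,u_*$, such that for $\mu\le\mu_0$ and every $\mu$-admissible pair the solution of \eqref{e:rd} is global, stays in $\mathcal U$, and satisfies
\[
 |\nabla\theta|\le C\sqrt\mu,\qquad|\nabla^2\theta|+|u-u_*(\theta)|\le C\mu^{2/3}\qquad\text{for all }t\ge0,\ x\in\R^n .
\]
\end{Theorem}

Thus no phase slip ever occurs, and the numbers of cycles completed at two points differ by an amount that is bounded in time. For periodic media, of any period, we can also identify the final state.

\begin{Theorem}\label{t:2}
In Theorem \ref{t:1}, let $h$ be periodic in $x$ with respect to a lattice $\Gamma$. Then \eqref{e:rd} has a time-periodic solution on $\R^n/\Gamma$ whose orbit attracts, uniformly in $x$, every solution with $\mu$-admissible data and $\Gamma$-periodic $\theta_0,w_0$. For all these solutions $\theta-\Omega t$ is bounded, where
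\[
 \Big|\Omega-1-\frac dq\lambda_1\Big|\le C\mu^{4/3}
\]
and $\lambda_1$ is the largest eigenvalue of $d\Delta+(q/d)V$ on $\R^n/\Gamma$. The constants $\mu_0$ and $C$ do not depend on $\Gamma$.
\end{Theorem}

Hypothesis \ref{h:2} is not only sufficient for Theorem \ref{t:1} but also necessary.

\begin{Theorem}\label{t:3}
Assume Hypothesis \ref{h:1} and $q=0$. For every $C>0$ and all small $\mu$ there is a $\mu$-admissible pair with $u_0\equiv u_*(0)$ for which $\sup_x|\nabla\theta|$ exceeds $C\sqrt\mu$ in finite time.
\end{Theorem}

The question goes back to the study of lattices of phase oscillators. Strogatz and Mirollo \cite{SM} proved that, with sinusoidal coupling and random frequencies, the probability of locking tends to zero as the lattice grows. Such a coupling corresponds to $q=0$. Sakaguchi, Shinomoto and Kuramoto \cite{SSK} found that non-odd coupling favors entrainment, and related the locked state to a random Schr\"odinger operator by the Cole--Hopf transformation. This picture was developed in \cite{BT,TB}, and led to the prediction of a synchronized phase of arbitrarily large disordered condensates \cite{ME}; see \cite{GC} for recent simulations. Analytical results for long chains of phase oscillators include \cite{KE,Os}.

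These arguments concern scalar phase models, and a system such as \eqref{e:rd} has no comparison principle. For systems, the closest result known to us is that of Koll\'ar and Scheel \cite{KS}, who construct the periodic solutions generated by a small, localized, radially symmetric inhomogeneity. Non-radial or slowly decaying defects have been treated in eikonal equations \cite{JV,Ja}. The modulation theory of \cite{DSSS} justifies phase equations for homogeneous media on finite time scales. The global results of \cite{GS,AdR,dRvW}, also for homogeneous media, rely on the decay of the phase gradient, which does not occur here. We know of no earlier theorem on entrainment for \eqref{e:rd} with a threshold independent of the size of the medium.

Our starting point is the idea of \cite{GS}. In coordinates adapted to the isochrons the system is quasilinear, but the kinetics drop out of the phase equation. The phase then solves \eqref{e:eik} up to a small remainder. That remainder does not decay and has no sign, so we must also use that \eqref{e:rd} is autonomous. We pass to the times at which each point completes its cycles, and take two Laplace transforms of this sequence with opposite exponents. They are sub- and supersolutions of one elliptic problem, with a gain that absorbs the remainder. This is a smooth form of the doubling of the time variable due to Kruzhkov, familiar from viscosity solutions \cite{Kr,CIL}. The use of a phase as a coordinate is also classical, see \cite{DSSS}.

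Section \ref{s:2} treats the scalar equation. Sections \ref{s:3} and \ref{s:4} contain the normal form, the linear estimates and the phase equation. Arrival times are introduced in Section \ref{s:5}. Theorem \ref{t:1} is proved in Section \ref{s:6} and Theorem \ref{t:2} in Section \ref{s:7}. Section \ref{s:8} contains the proof of Theorem \ref{t:3}, an example and some open questions.

\section{Entrainment in the eikonal approximation}\label{s:2}

After rescaling, \eqref{e:eik} takes the form
\begin{equation}\label{e:hj}
 \phi_S=\Delta\phi+|\nabla\phi|^2+W,\qquad S_1\le S\le S_*,\quad X\in\R^n .
\end{equation}
Here an upper bound on the frequency implies a bound on the gradient.

\begin{Lemma}\label{l:hj}
Let $\phi$ solve \eqref{e:hj} with $|\nabla\phi|\le B$ and $|W|\le\gamma\le1$. Then $|\phi(S)-\phi(S')|\le C(B,n)$ for $|S-S'|\le2$. If moreover, for some $E\ge1$,
\begin{equation}\label{e:freq}
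 \phi(S,X)-\phi(S',X)\le10\gamma(S-S')+\log E\qquad\text{for all }S'\le S\text{ and all }X,
\end{equation}
then $|\nabla\phi|\le C(n)\big(\|\nabla\phi(S_1)\|_{L^\infty}+E\sqrt\gamma\big)$.
\end{Lemma}

\begin{proof}
The function $Z=\e^\phi$ solves $Z_S=\Delta Z+WZ$. If $H_r$ is the heat kernel, the ratio of $Z(S)$ and $H_r*Z(S-r)$ lies between $\e^{-\gamma r}$ and $\e^{\gamma r}$. This gives the first claim. For $r\le r_0=\min(S-S_1,1/\gamma)$, it combines with \eqref{e:freq} to give
\[
 H_{2r}*Z(S-r)\le CH_r*Z(S)\le CE\,H_r*Z(S-r)\le CE\,Z(S).
\]
We insert this and $|\nabla H_r|\le Cr^{-1/2}H_{2r}$ into
\[
 \nabla Z(S)=\nabla H_{r_0}*Z(S-r_0)+\int_0^{r_0}\nabla H_r*(WZ)(S-r)\dd r .
\]
The integral is at most $CE\sqrt\gamma\,Z(S)$, and so is the first term if $r_0=1/\gamma$. If $r_0=S-S_1$, the first term is at most $C\|\nabla\phi(S_1)\|_{L^\infty}Z(S)$.
\end{proof}

If $W$ does not depend on $S$, then $\phi_S$ satisfies the maximum principle, and \eqref{e:freq} follows from a bound on $\phi_S(S_1)$. This classical observation explains why the eikonal equation entrains. For \eqref{e:rd} we shall obtain \eqref{e:hj} with a time-dependent $W$. The main task is to recover \eqref{e:freq} with $E\sqrt\gamma$ small.

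\section{Normal form and linear estimates}\label{s:3}

We use two results of \cite{GS}. They are stated there for $D=D^T>0$, but the proofs use only $D+D^T>0$, as is pointed out in the last section of that paper.

The first \cite[Lemma 3.1]{GS} provides smooth coordinates $u=\Psi(\theta,v)$ on $\mathcal U$, with $\theta\in\R/T\Z$, $v\in\R^{N-1}$ and $\Psi(\theta,0)=u_*(\theta)$. In these coordinates $u_t=f(u)$ becomes $\theta_t=1$, $v_t=g(\theta,v)=L(\theta)v+O(|v|^2)$. For $z=(\theta,v)$, equation \eqref{e:rd} reads
\begin{equation}\label{e:nf}
 z_t=A(z)\Delta z+Q(z)[\nabla z,\nabla z]+(1,g(z))+H(x,z),
\end{equation}
with $A=(\Psi')^{-1}D\Psi'$, $Q=(\Psi')^{-1}D\Psi''$ and $H=(\Psi')^{-1}h(x,\Psi)$. We label the first component by $0$ and the others by $\mathrm h$, and write $e_0=(1,0)$. The first row of $\Psi'(\theta,0)^{-1}$ is $U_*(\theta)^T$. Hence $d$, $q$ and $V$ are the means over $\theta$ of $A_{00}$, $Q_0[e_0,e_0]$ and $H_0$ at $v=0$. After multiplying $\mu$ by a constant, we may assume that the admissibility bounds hold for the initial values $(\theta_0,v_0)$ of $z$, in place of $(\theta_0,w_0)$.

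The linearization about the oscillation is
\[
 \cL w=w_t-A(t,0)\Delta w-(0,L(t)v),\qquad w=(\zeta,v).
\]
Let $M(t,s;k)$ be its evolution matrix in Fourier variables, $M_{\mathrm h}$ the last $N-1$ rows, and $r=t-s\ge0$. The second result \cite[Proposition 4.1]{GS} gives
\begin{equation}\label{e:GS}
 |M|\le C\e^{-ck^2r},\qquad|M_{\mathrm h}|\le C(1+r)^{-1}\e^{-ck^2r}.
\end{equation}

\paragraph{Conventions.} The parameter $\eps>0$ is small. We write $a\lesssim b$ for $a\le Cb$, and $a\la b$ for $a\le C|\log\eps|^Cb$, where $C$ depends only on $n,D,f,u_*$ and the number of derivatives involved. The sum of the moduli of the derivatives of $F$ of order at most $k$ is $|F|_k$, and $k'$ denotes a larger order depending on $k$. Only finitely many orders occur, and $K$ is chosen large compared with all of them. For $\nu\in\{\frac14,1\}$ and a base point $(t_0,x_0)$ we put
\[
 \varrho(t,x)=\eps|t|+\sqrt\eps\,|x|,\qquad\|F\|_{\nu,k}=\sup\e^{-\nu\varrho(t-t_0,x-x_0)}|F|_k(t,x),
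\]
and we omit $k$ when it is zero. Finally, $\cD w=(\zeta_t,\nabla^2\zeta,v)$.

\begin{Proposition}[Linear estimates]\label{p:lin}
Let $\cL w=F=F_1+F_2$ for $t_0-1/\eps\le t\le t_0$, with $\nabla\zeta$, $v$, $F$ bounded. Take norms over this slab and count only derivatives in $x$. Then, for $l=0,1,2$,
\[
 |\nabla^l\cD w|_k(t_0,x_0)\lesssim|\log\eps|\Big(\eps^{\frac{1+l}2}\|\nabla\zeta\|_\nu+\eps^{1+\frac l2}\|v\|_\nu\Big)+R_l ,
\]
where $R_0=|\log\eps|^2\|F\|_{\nu,k'}$, $R_1=\|F\|_{\nu,k'}$ and $R_2=\|\nabla F_1\|_{\nu,k'}+\|F_2\|_{\nu,k'}$.
\end{Proposition}

\begin{proof}
Replacing $k$ by $k+i\xi$ with $|\xi|\lesssim r^{-1/2}$ changes $k^2$ by a number $p$ with $|p|r\lesssim1+|k|\sqrt r$. By \eqref{e:GS}, variation of constants and Gronwall's lemma, we then have $|M|\lesssim\e^{-ck^2r+C|p|r}\lesssim\e^{-ck^2r/2}$. Using variation of constants once more, we see that $M_{\mathrm h}$ carries the additional factor $\log(2+r)/(1+r)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the kernel $\mathcal M$ of $M$ satisfies
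\[
 \int\e^{2|x|/\sqrt r}\,|\nabla^l\mathcal M|\dd x\lesssim r^{-l/2}\qquad(l\ge0),
\]
with the same additional factor for $\mathcal M_{\mathrm h}$.

Subtract the constant $\zeta(t_0-1/\eps,x_0)$ from $\zeta$ and apply Duhamel's formula on the slab. The data at $t_0-1/\eps$ produce the first two terms. In the integral we put all derivatives on $F$ when $r\le1$. For $r\ge1$, the kernel of $\nabla^l(\nabla^2\zeta,v)$ has weighted norm $O(r^{-1-l/2}\log(2+r))$. Its integral over $[1,1/\eps]$ is $O(|\log\eps|^2)$ if $l=0$, and $O(1)$ if $l\ge1$. For $l=2$ we may move one derivative onto $F_1$. The bound on $\zeta_t$ follows from the equation.
\end{proof}

\section{The phase equation}\label{s:4}

We argue by continuation. Let $\mu=\kappa\eps^2$ with $\kappa<1$, and suppose that
\begin{equation}\label{e:boot}
 |\nabla\theta|\le\eps,\qquad|\nabla^2\theta|+|v|\le\eps^{4/3}\qquad\text{for }0\le t\le T_* .
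\end{equation}
We shall improve both bounds, with constants independent of $T_*$. The second one is the easier, and this section does not use Hypothesis \ref{h:2}.

\begin{Lemma}\label{l:reg}
Under \eqref{e:boot}, the vector $\mathsf D=(\theta_t-1,\nabla^2\theta,v)$ satisfies
\[
 |\mathsf D|_k\la\eps^{3/2},\qquad|\nabla\mathsf D|\la\eps^2,\qquad|\nabla^2\mathsf D|\lesssim\mu+\eps^{7/3},
\]
where the first bound includes time derivatives.
\end{Lemma}

\begin{proof}
Since $u$ stays in a compact set, parabolic regularity bounds its derivatives up to order $K$ uniformly. Interpolation with \eqref{e:boot}, together with \eqref{e:nf}, gives $|\mathsf D|_k\lesssim\eps^{1.3}$.

Continue the solution by $z=(\theta_0+t,v_0)$ for $t<0$. Fix $(t_0,x_0)$, let $c=\theta(t_0,x_0)-t_0$, and put $w=(\theta-t-c,v)$. With the coefficients of $\cL$ evaluated at $t+c$, we have $\cL w=F_1+F_2$. For $t>0$, $F_2=H$ and
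\[
 F_1=\big(A(z)-A(t+c,0)\big)\Delta w+Q(z)[\nabla z,\nabla z]+\big(0,g(z)-L(t+c)v\big).
\]
For $t<0$ we set $F_1=0$. In both cases $|F_2|_k\lesssim\mu$.

We apply Proposition \ref{p:lin} three times with $\nu=1$, counting derivatives in $x$. First, $|\theta-t-c|\lesssim\eps^{0.3}\varrho$, so $\|F_1\|_{1,k}\lesssim\eps^{1.6}$ and $|\mathsf D|_k\la\eps^{3/2}$. This improves the estimates to $|\theta-t-c|\la\eps^{1/2}\varrho$ and $\|F_1\|_{1,k}\la\eps^2$, whence $|\nabla\mathsf D|_k\la\eps^2$. Now $\|\nabla F_1\|_{1,k}\la\eps^{5/2}$, and the case $l=2$ gives the last bound. Time derivatives are estimated by differentiating \eqref{e:nf}.
\end{proof}

For $t\ge T$, let $\bar\theta(t)$ be the mean of $\theta$ over $[t-T,t]$. We average the first component of \eqref{e:nf} over this interval, and in the coefficients replace $z(t')$ by $(\theta(t)+t'-t,0)$. Lemma \ref{l:reg} yields
\begin{equation}\label{e:avg}
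 \bar\theta_t=1+d\Delta\bar\theta+q|\nabla\bar\theta|^2+V+R_1+R_2,\qquad|R_2|\la\eps^3,
\end{equation}
where $R_1$ is the mean of $A_{00}\Delta(\theta(t')-\bar\theta(t))+A_{0\mathrm h}\Delta v(t')$. In particular $|R_1|\lesssim\mu+\eps^{7/3}$. Pulling out one derivative, we also have
\begin{equation}\label{e:div}
 R_1+R_2=\operatorname{div}\Xi+R_3,\qquad|\Xi|\la\eps^2,\quad|R_3|\la\eps^3 .
\end{equation}

Assume from now on that $q\ne0$, and set
\[
 \alpha=q/d,\qquad X=\eps x,\qquad S=d\eps^2t,\qquad\bar\phi=\alpha(\bar\theta-t).
\]
Let $\gamma>0$ be a small constant, to be fixed at the end of Section \ref{s:6}. We take $\kappa=\gamma/C_0$ with $C_0$ large, and then $\eps$ small depending on $\gamma$. By \eqref{e:avg}, $\bar\phi$ solves \eqref{e:hj} with $|W|\le\gamma$, $S_1=d\eps^2T$ and $S_*=d\eps^2T_*$. The constants in $\lesssim$ remain independent of $\gamma$.

\section{Arrival times}\label{s:5}

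The remainder in \eqref{e:avg} oscillates with $\theta$. To compare the solution with itself at another time, we must therefore do so at equal phases. Throughout this section $S_*\ge2$.

\subsection{The sequence of phases}

We first extend $z$ to all times. Let $\Lambda=\eps^{-1/2}|\log\eps|^{C_*}$, where $C_*$ is so large that $\Lambda\eps^2$ is much larger than the first bound in Lemma \ref{l:reg}. Set
\[
 z=\begin{cases}\big(\theta_0+(1+6\gamma d\eps^2/\alpha)\,t,\ v_0\big),&t\le0,\\[1mm]
 \big(\theta(T_*)+(1-\Lambda d\eps^2/\alpha)(t-T_*),\ v(T_*)\big),&t\ge T_* .\end{cases}
\]
On $[0,1]$ and $[T_*-1,T_*]$ we interpolate between these expressions and the solution with a fixed smooth cutoff in $t$. The extension satisfies $|\nabla\theta|\le\eps$ and $|\mathsf D|_k\lesssim\Lambda\eps^2$, and it solves \eqref{e:nf} for $1\le t\le T_*-1$. We allow $T_*=\infty$. We also allow entire solutions obeying the estimates of Lemma \ref{l:reg}, which need no extension.

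Define $\tau(s,x)$ by $\theta(\tau(s,x),x)=s$. Put $\zeta=s-\tau$, and regard $w=(\zeta,v)$ as a function of $(s,x)$. In this change of variables $\partial_t$ becomes $(1-\zeta_s)^{-1}\partial_s$, and $\nabla$ becomes $\nabla+(1-\zeta_s)^{-1}\nabla\zeta\,\partial_s$. Let $Jw$ collect $\nabla\zeta$ and the derivatives of $\cD w$ of order at most two. The residual of \eqref{e:nf}, evaluated at $(\tau(s,x),x)$, is
\begin{equation}\label{e:hod}
 \cF(w):=\cL w-Q(s,0)[e_0,e_0]\,|\nabla\zeta|^2-\mathcal N(s,Jw)-H(x,s,v).
\end{equation}
Here $\mathcal N$ is smooth and $T$-periodic in $s$. It vanishes to second order at $Jw=0$, and its quadratic part contains no term in $\nabla\zeta$ alone. We have
\begin{equation}\label{e:apr}
 |Jw|_k\lesssim\eps,\qquad|\cD w|_k+|\cF(w)|_k\la\eps^{3/2}.
\end{equation}

The shifts $w^j=w(\cdot+jT,\cdot)$, $j\in\Z$, are compatible with \eqref{e:hod}. We write $\tau_j=\tau(jT,x)$ and define, with derivatives now taken in $X$,
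\begin{equation}\label{e:disc}
 \iota=dT\eps^2,\qquad\phi_j(X)=\alpha\,\zeta(jT,x),\qquad\omega_j=\frac{\phi_{j+1}-\phi_j}\iota,\qquad W_j=\omega_j-\Delta\phi_j-|\nabla\phi_j|^2 .
\end{equation}
At a given $X$, the index $j$ is \emph{regular} if $[\tau_j,\tau_{j+1}]\subset[1,T_*-1]$. It is \emph{early} if $\tau_{j+1}\le0$, and \emph{late} if $\tau_j\ge T_*$. The other indices are \emph{transitional}; their number is bounded. We also put
\[
 b_j=\exp\Big(-\frac\eps8\operatorname{dist}\big(\tau_j,\R\setminus[1,T_*-1]\big)\Big),
\]
with $b_j=0$ for entire solutions. Since $\cF(w)$ vanishes where $1\le\tau\le T_*-1$, we have $\|\cF(w^j)\|_{\nu,k}\la\eps^{3/2}b_j$ at the base point $(0,x)$.

Integrating the first component of \eqref{e:hod} over a period gives
\begin{equation}\label{e:W}
 \frac{d\eps^2}{\alpha}W_j=\frac1T\int_0^T\Big(\ell(s)\,\nabla_x^2\cD w^j+\tilde{\mathcal N}(s,Jw^j)+H_0(x,s,v^j)+\cF_0(w^j)\Big)\dd s .
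\end{equation}
Here $\ell$ is a bounded linear form, and $\tilde{\mathcal N}$ has the structure described for $\mathcal N$. To obtain this, we have written $\Delta\zeta(s)-\Delta\zeta(0)$ and $|\nabla\zeta(s)|^2-|\nabla\zeta(0)|^2$ as integrals of their $s$-derivatives.

\begin{Lemma}\label{l:seq}
For all $j$, $|\nabla\phi_j|\lesssim1$ and $|\omega_j|+|W_j|\lesssim\Lambda$. If $j$ is regular, $|W_j|\le\gamma$. The numbers $\omega_j$ and $W_j$ lie in $[5\gamma,7\gamma]$ if $j$ is early, and in $[-2\Lambda,-\Lambda/2]$ if $j$ is late.
\end{Lemma}

\begin{proof}
The first claim follows from the bounds on the extension. The change of variables alters $\nabla^2\mathsf D$ by an amount $\la\eps^{5/2}$. For regular $j$, Lemma \ref{l:reg} therefore bounds \eqref{e:W} by $C(\mu+\eps^{7/3})$. For early and late $j$, the function $\phi_j$ is explicit. In those two cases $|\Delta\phi_j|+|\nabla\phi_j|^2$ is $O(\kappa)$ and at most $\Lambda/8$, respectively.
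\end{proof}

\subsection{Differences of shifted solutions}

We next show that $W_j$ depends on $j$ only weakly, and only through the phase gradient. Indices may now refer to either of two solutions with the same $h$; the index $j+m$ belongs to the same solution as $j$. Given $X=\eps x$, we take norms at the base point $(0,x)$ and put
\[
 \eta_{jk}(X)=\eps^{-1}\|\nabla(\zeta^j-\zeta^k)\|_{1/4}+b_j+b_k\lesssim1 .
\]
For a sequence of functions $F_m$, we write $\varrho=\eps T|m|+\eps^{-1/2}|X'-X|$ and
\[
 \langle F_m\rangle_\nu(X)=\eps^{1-n/2}\sum_{m\in\Z}\int\e^{-\nu\varrho}F_m(X')\dd X' .
\]
The total mass of this average is of order one.

\begin{Proposition}\label{p:diff}
For all indices $j,k$,
\begin{gather}
 \|J(w^j-w^k)\|_{1/4}\la\eps\,\eta_{jk},\qquad|\omega_{j+m}-\omega_{k+m}|(X')\la\eps^{-1/2}\e^{\varrho/4}\eta_{jk},\label{e:P1}\\
 \eta_{jk}^2\la\big\langle|\nabla\phi_{j+m}-\nabla\phi_{k+m}|^2\big\rangle_{1/4}+b_j+b_k .\label{e:P2}
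\end{gather}
If $\sum c_j=0$ and $\sum|c_j|\le2$, then for every $k$
\begin{equation}\label{e:P3}
 \Big|\sum_jc_jW_j\Big|\la\eps^{1/2}\Big\langle\Big|\sum_jc_j\nabla\phi_{j+m}\Big|\Big\rangle_1+\eps^{1/2}\sum_j|c_j|\eta_{jk}^2+\eps^{-1/2}\sum_j|c_j|b_j .
\end{equation}
\end{Proposition}

\begin{proof}
We work in the variables $(s,x)$, and denote orders of differentiation by $l,l'$.

\smallskip\noindent\textbf{Step 1:} The linearized equation.
By \eqref{e:apr}, $\cF'(w^k)y=\cL y-E\cdot Jy$ with $|E|_l\lesssim\eps$ and $|\nabla E|_l\la\eps^{3/2}$. Suppose that $\cF'(w^k)y=F$, where $y=(y_0,y_{\mathrm h})$ and $Jy$ is bounded together with its derivatives. We claim that
\begin{align}
 \|\cD y\|_{\nu,l}&\la\eps^{1/2}\|\nabla y_0\|_\nu+\|F\|_{\nu,l'},\label{e:a}\\
 \|\nabla y_0\|_\nu&\la\langle|\nabla y_0|\rangle_\nu+\eps^{-1/2}\|F\|_{\nu,l'},\label{e:b}
\end{align}
where the average is taken over the times $s=mT$.

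The variation of $z$ at fixed $(t,x)$ that corresponds to $y$ is $(0,y_{\mathrm h})+z_ty_0$, an invertible transformation with smooth bounded coefficients. In this unknown and in the variables $(t,x)$, the operator $\cF'(w^k)$ is the linearization of \eqref{e:nf} plus a bounded term of order zero. It is thus uniformly parabolic, and interior estimates hold on unit cubes. We apply them to $y-(P,0)$, where $P(x)$ is the affine Taylor polynomial of $y_0$ at the center of the cube. Since $\cL(P,0)=0$, we obtain
\[
 \|\cD y\|_{\nu,l}\lesssim\|\cD y\|_\nu+\eps\|\nabla y_0\|_\nu+\|F\|_{\nu,l'} .
\]
On the other hand, Proposition \ref{p:lin}, applied at every point, gives
\[
 \|\cD y\|_\nu\la\eps^{1/2}\|\nabla y_0\|_\nu+\eps\|\cD y\|_{\nu,l'}+\|F\|_{\nu,l'} .
\]
Combining the two and absorbing the small term proves \eqref{e:a}.

Next, $\nabla y_0$ oscillates by at most $C\rho\sup|\cD y|$ on a box of width $\rho$ and duration $\rho^2$, the supremum being taken over the doubled box. This follows by mollifying in $x$ at scale $\rho$. Take $\rho=\eps^{-1/2}|\log\eps|^{-C'}$ and compare $\nabla y_0$ with its average over the box. If $C'$ is large, \eqref{e:a} lets us absorb the oscillation, and \eqref{e:b} follows.

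\smallskip\noindent\textbf{Step 2:} First differences.
The difference $y=w^j-w^k$ satisfies
\[
 \cF'(w^k)y=\cF(w^j)-\cF(w^k)+Q^j ,
\]
where the Taylor remainder $Q^j$ is quadratic in $Jy$. By interpolation on unit cubes and \eqref{e:apr}, $\|Q^j\|_{\nu,l}\lesssim\eps\|Jy\|_\nu$. This term can be absorbed in \eqref{e:a} and \eqref{e:b}. We find
\[
 \|Jy\|_{1/4,l}\la\eps\,\eta_{jk},\qquad\|\cD y\|_{1/4,l}\la\eps^{3/2}\eta_{jk},\qquad\eta_{jk}\la\eps^{-1}\langle|\nabla y_0|\rangle_{1/4}+b_j+b_k .
\]
These bounds give \eqref{e:P1}, and \eqref{e:P2} by the Cauchy--Schwarz inequality. They also give
\[
 \|Q^j\|_{1,l}\la\eps^2\eta_{jk}^2,\qquad\|\nabla Q^j\|_{1,l}\la\eps^{5/2}\eta_{jk}^2 ,
\]
because $\nabla Jy$ consists of derivatives of $\cD y$, and the coefficients of $Q^j$ have gradient $\la\eps^{3/2}$.

\smallskip\noindent\textbf{Step 3:} Second differences.
Let $y=\sum c_j(w^j-w^k)$, so that $\cF'(w^k)y=\sum c_j(Q^j+\cF(w^j))$. Put
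\[
 \mathsf y=\eps^{-1}\|\nabla y_0\|_1,\qquad\mathsf s=\sum|c_j|\eta_{jk}^2,\qquad\mathsf b=\sum|c_j|b_j .
\]
By \eqref{e:a} and \eqref{e:b},
\[
 \|\cD y\|_{1,l}\la\eps^{3/2}(\mathsf y+\mathsf b)+\eps^2\mathsf s,\qquad\mathsf y\la\eps^{-1}\langle|\nabla y_0|\rangle_1+\eps^{1/2}\mathsf s+\mathsf b .
\]
We apply the last case of Proposition \ref{p:lin} with $F_1=E\cdot Jy+\sum c_jQ^j$ and $F_2=\sum c_j\cF(w^j)$. Since $\|\nabla F_1\|_{1,l}\la\eps^{5/2}(\mathsf y+\mathsf s+\mathsf b)$, this gives
\begin{equation}\label{e:four}
 |\nabla^2\cD y|\la\eps^{5/2}(\mathsf y+\mathsf s)+\eps^{3/2}\mathsf b\qquad\text{on }[0,T]\times\{x\}.
\end{equation}
Now multiply \eqref{e:W} by $c_j$, sum over $j$, and expand $\tilde{\mathcal N}+H_0$ at $w^k$. By the structure of $\tilde{\mathcal N}$, the first-order term is $\la\eps^{3/2}|Jy|+\eps|\cD y|_2$. The second-order term is bounded by
\[
 C\sum|c_j|\,|J(w^j-w^k)|\,\big(|\cD(w^j-w^k)|_2+\eps|J(w^j-w^k)|\big)\la\eps^{5/2}\mathsf s .
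\]
Hence every contribution obeys the bound in \eqref{e:four}. Dividing by $\eps^2$ proves \eqref{e:P3}.
\end{proof}

\section{A maximum principle for the frequency}\label{s:6}

All spatial derivatives in this section are taken in $X$. We fix
\[
 a=16,\qquad\delta=\eps^{1/3},\qquad\mathsf k(X)=\eps^{-n/2}\e^{-|X|/(8\sqrt\eps)} .
\]

\subsection{An elliptic lemma}

The following substitute for the strong maximum principle tolerates small nonlocal terms.

\begin{Lemma}\label{l:ell}
Let $B\ge1$. Let $\psi\ge0$ be of class $C^2$ with bounded $\nabla\psi$ and $\Delta\psi$. Let $G,\pi\ge0$ be bounded, with $\pi(X)\le\e^{B|X-X'|}\pi(X')$. Suppose that
\[
 -\Delta\psi\ge G-B|\nabla\psi|-B\delta\,\mathsf k*(G+|\nabla\psi|)-B\pi .
\]
Then, for small $\eps$,
\[
 Y*(G+|\nabla\psi|)\le C(\psi+\pi),
\]
where $Y$ is the fundamental solution of $R^2-\Delta$, and $R,C$ depend only on $B$ and $n$.
\end{Lemma}

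\begin{proof}
Since $(R^2-\Delta)Y\ge0$, the mean of $Y$ over a sphere of radius $r$ centered at $X$ is at most $\e^{Rr}Y(X)$. Thus $Y*F\le Y\int F\e^{R|X|}\dd X$ for radial $F\ge0$. In particular $Y*\mathsf k\le CY$ for small $\eps$. Also $Y*|\nabla\tilde Y|\le C(n)Y/R$, where $\tilde Y$ is the fundamental solution of $4R^2-\Delta$.

Put $F=(R^2-\Delta)\psi$, $\mathsf a=Y*|\nabla\psi|$, and $\mathsf e=BY*(\delta\,\mathsf k*(G+|\nabla\psi|)+\pi)$. From $\psi=Y*F$ and the hypothesis we get
\[
 R^2\,Y*\psi+Y*G\le\psi+B\mathsf a+\mathsf e,\qquad Y*|F|\le\psi+2(B\mathsf a+\mathsf e).
\]
As $\nabla\psi=\nabla\tilde Y*(F+3R^2\psi)$, it follows that $\mathsf a\le C(n)R^{-1}(\psi+B\mathsf a+\mathsf e)$. For $R\gg B$ we conclude that $Y*G+\mathsf a\le C(\psi+\mathsf e)$. Finally $\mathsf e\le C\delta(Y*G+\mathsf a)+C\pi$, and the first term is absorbed.
\end{proof}

\subsection{Laplace transforms of the phase}

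Let $(\phi_j)$ and $(\phi_j')$ be the sequences \eqref{e:disc} of two solutions, which may coincide. Let $I=[i_0,i_1]$ and $I'=[i_0',i_1']$ be intervals of integers, possibly infinite, and let $|\lambda|+|\lambda'|\lesssim\Lambda$. We define
\[
 P=\iota\sum_{j\in I}\e^{a(\phi_j-\lambda\iota j)},\qquad P'=\iota\sum_{j\in I'}\e^{-a(\phi'_j-\lambda'\iota j)},\qquad\Phi=\frac1a\log(PP'),
\]
assuming that the terms decay geometrically at infinite ends. For all $j$, set
\[
 p_j=\iota\,\e^{a(\phi_j-\lambda\iota j)}/P,\qquad p_j'=\iota\,\e^{-a(\phi'_j-\lambda'\iota j)}/P' .
\]
At each $X$ these are probability vectors on $I$ and $I'$. Sums involving them are always restricted to these intervals, and $\E,\E',\Var,\Var'$ denote the corresponding means and variances. Let $\iota\pi$ be the sum of $p$ and $p'$ over the finite endpoints of $I$ and $I'$, respectively. Since $|\nabla\log p_j|+|\nabla\log p_j'|\lesssim1$, the function $\pi$ is as required in Lemma \ref{l:ell}. Put
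\begin{gather*}
 G=\Var(\nabla\phi)+\Var'(\nabla\phi'),\qquad\cK=\mathsf k*(G+|\nabla\Phi|),\\
 \mathsf f=\lambda-\lambda'+\frac{p_{i_1+1}-p_{i_0}+p'_{i_1'+1}-p'_{i_0'}}{a\iota},
\end{gather*}
omitting terms at infinite endpoints. We regard $p+p'$ as a measure on the disjoint union of $I$ and $I'$. Let $\beta_0$ be the mass it gives to non-regular indices, $\beta_1$ the integral of $b_j$ over regular indices, and $\cV$ the double integral of $\eta_{jk}^2$.

\begin{Proposition}\label{p:key}
We have $\cV\la\cK+\pi+\beta_0+\beta_1$ and
\[
 \Delta\Phi\ge G+\mathsf f-C|\nabla\Phi|-\delta(\cK+\pi)-2\gamma\beta_0-\eps^{-3/5}\beta_1-\sum_{\text{non-regular}}(p_jW_j-p_j'W_j').
\]
\end{Proposition}

\begin{Proof}
\end{Proof}
\begin{proof}
\textbf{Step 1:} Comparison of weights.
Fix $X$. For given $(m,X')$ put $y_j=\phi_{j+m}(X')-\phi_j(X)$. Lemma \ref{l:seq} gives $|y_j|\le\delta\varrho$. Let $\tilde p_j=p_j\e^{ay_j}/\E\e^{ay}$, so that $\tilde p_j/p_j$ lies between $\e^{-\varrho/100}$ and $\e^{\varrho/100}$. The shifted vector $(\tilde p_{j-m})$ is the probability vector at $X'$ associated with the interval $I+m$. The intervals $I$ and $I+m$ differ only within distance $|m|$ of an endpoint. Hence this vector differs from $p(X')$, in $\ell^1$, by at most
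\[
 C|m|\,\iota\pi\,\e^{\varrho/50}\lesssim\pi\,\e^{\varrho/25}.
\]
The same holds for $p'$. Moreover $\nabla\Phi=\E\nabla\phi-\E'\nabla\phi'$, which is bounded. Therefore the double integral of $|\nabla\phi_{j+m}-\nabla\phi_{k+m}|^2(X')$ against $(p+p')(X)$ is at most
\[
 C\e^{\varrho/10}\big(G(X')+|\nabla\Phi(X')|+\pi(X)\big).
\]
By \eqref{e:P2}, this proves the bound on $\cV$.

\smallskip\noindent\textbf{Step 2:} The linear term in \eqref{e:P3}.
Let $F_j=\nabla\phi_{j+m}(X')$. Then $|F_j-F_k|\lesssim\e^{\varrho/4}\eta_{jk}$. Moving first in $m$ and then in $X'$, and using \eqref{e:P1}, we also get $|y_j-y_k|\lesssim\varrho\,\e^{\varrho/4}\eta_{jk}$. Hence
\[
 \Big|\sum_j(\tilde p_j-p_j)F_j\Big|=\frac12\Big|\sum_{j,k}(\tilde p_jp_k-\tilde p_kp_j)(F_j-F_k)\Big|\lesssim\e^{2\varrho/3}\,\cV .
\]
We argue in the same way for $p'$ and use Step 1 to obtain
\[
 \big\langle|\E\nabla\phi_{\cdot+m}-\E'\nabla\phi'_{\cdot+m}|\big\rangle_1\lesssim\cK+\cV+\pi ,
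\]
where the weights in $\E$ and $\E'$ are frozen at $X$.

\smallskip\noindent\textbf{Step 3:} The potential.
Since $S_*\ge2$, each solution has a regular index with $b_j\le\e^{-c/\eps}$. Move the mass that $p$ and $p'$ give to non-regular indices onto such indices. Apply \eqref{e:P3} to the difference of the resulting vectors, and average over $k$ with respect to $p$. Moving the mass changes $\sum c_jW_j$, restricted to regular indices, by at most $\gamma\beta_0$. It changes the first two terms on the right of \eqref{e:P3} by $O(\eps^{1/2}\beta_0)$. Thus
\[
 \Big|\sum_{\text{regular}}(p_jW_j-p_j'W_j')\Big|\le\frac\delta2(\cK+\pi)+\frac32\gamma\beta_0+\frac12\eps^{-3/5}\beta_1 .
\]

\smallskip\noindent\textbf{Step 4:} The frequency.
Telescoping gives $\E[\e^{a\iota(\omega-\lambda)}-1]=p_{i_1+1}-p_{i_0}$, so that
\begin{equation}\label{e:tel}
 \E\omega-\lambda=\frac{p_{i_1+1}-p_{i_0}}{a\iota}+O\big(\iota\,\E(\omega-\lambda)^2\big).
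\end{equation}
We have $\E(\omega-\lambda)^2\le\Var(\omega)+C\Lambda|\E\omega-\lambda|$, and $\iota\Lambda$ is small. Therefore \eqref{e:tel} and \eqref{e:P1} give
\[
 \iota\,\E(\omega-\lambda)^2\lesssim\iota\Var(\omega)+\iota\Lambda\pi\la\eps(\cV+\pi).
\]
Treating $p'$ in the same way, we find $|\E\omega-\E'\omega'-\mathsf f|\la\eps(\cV+\pi)$.

\smallskip\noindent\textbf{Step 5:} Conclusion.
Differentiation gives $\Delta\Phi=\E\Delta\phi-\E'\Delta\phi'+aG$. Substituting \eqref{e:disc}, we arrive at
\begin{align*}
 \Delta\Phi={}&(a-1)\Var(\nabla\phi)+(a+1)\Var'(\nabla\phi')-(\E\nabla\phi+\E'\nabla\phi')\cdot\nabla\Phi\\
 &+(\E\omega-\E'\omega')-(\E W-\E'W').
\end{align*}
The result follows from Steps 3 and 4.
\end{proof}

\subsection{The frequency bound}

We now take $\phi'=\phi$, $I=[i,\infty)$, $I'=(-\infty,i]$ and $\lambda'=\lambda\in[8\gamma,9\gamma]$, with $T_*<\infty$. Define
\[
 \mathcal J(\lambda)=\sup_{i\in\Z,\ X\in\R^n}PP' .
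\]
This number measures how far $\phi_j-\lambda\iota j$ can rise as $j$ increases. It is nonincreasing in $\lambda$. It is also finite: $\omega_j-\lambda\le-\gamma$ for early and late $j$, and the number of other indices is bounded uniformly in $X$. The point is to bound it independently of $T_*$ and $\eps$.

\begin{Proposition}\label{p:freq}
We have $\mathcal J(9\gamma)\lesssim\gamma^{-4}$.
\end{Proposition}

\begin{proof}
\textbf{Step 1:} The ends of the time interval.
Fix $X$, let $j_-$ and $j_+$ be the first and last regular indices, and put
\[
 \cS=\Lambda\sum_{\text{late}}p_j+\gamma\sum_{\text{early}}p_j' .
\]
By Lemma \ref{l:seq}, $\omega_j-\lambda$ lies in $[-4\gamma,-\gamma]$ for early $j$, and in $[-3\Lambda,-\Lambda/2]$ for late $j$. Summing geometric series, we get
\[
 \gamma\sum_{\text{early}}p_j+\Lambda\sum_{\text{late}}p_j'\lesssim\pi,\qquad p_{\max(i,j_\pm)}+p'_{\min(i,j_\pm)}\lesssim\iota(\pi+\cS).
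\]
For regular $j$ we have $b_j\le\sum_\pm\e^{-c\eps|j-j_\pm|}$, while $p$ and $p'$ change by a factor $\e^{O(\iota\Lambda)}$ in one step. Since $\iota\Lambda\ll\eps$, it follows that $\beta_1\lesssim\eps(\pi+\cS)$. Likewise, the transitional indices have mass $O(\iota(\pi+\cS))$, and $\gamma\beta_0\lesssim\pi+\cS$.

The extension was chosen so that late indices of $p$ and early indices of $p'$ contribute with a favorable sign. Indeed $-W_j-2\gamma\ge\Lambda/3$ for late $j$, and $W_j-2\gamma\ge3\gamma$ for early $j$. As $|\mathsf f|\lesssim\pi$, Proposition \ref{p:key} becomes
\[
 \Delta\Phi\ge G+\tfrac18\cS-C|\nabla\Phi|-\delta\cK-C\pi .
\]
Lemma \ref{l:ell} applies to $\psi=a^{-1}\log\mathcal J-\Phi\ge0$ and gives
\begin{equation}\label{e:small}
 Y*(G+\cS+|\nabla\Phi|)\lesssim\psi+\pi .
\end{equation}

\smallskip\noindent\textbf{Step 2:} Choice of $i$ and $X$.
Suppose that $\mathcal J=\mathcal J(\lambda)\ge1$. Choose $(i,X_0)$ such that $PP'\ge(1-\iota\mathcal J^{-1/2})\mathcal J$. Replacing $i$ by $i+1$ multiplies $PP'$ by $(1-p_i)(1+p'_{i+1})$. Replacing $i$ by $i-1$ multiplies it by $(1+p_{i-1})(1-p_i')$. All these weights are $O(\iota\Lambda)$, and neighboring weights are comparable. Near-maximality therefore gives
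\[
 p_i'\lesssim p_i+\iota\mathcal J^{-1/2},\qquad p_i\lesssim p_i'+\iota\mathcal J^{-1/2}.
\]
On the other hand $p_ip_i'=\iota^2/(PP')$. Hence $\psi+\pi\lesssim\mathcal J^{-1/2}$ at $X_0$. Let $\mathcal B$ be the unit ball centered at $X_0$. By \eqref{e:small} and $Y*\mathsf k\lesssim Y$,
\begin{equation}\label{e:ball}
 \int_{\mathcal B}(G+\cS+\cK+\pi)\dd X\lesssim\mathcal J^{-1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3:} The vector $p$ is spread out.
Let $\chi\ge0$ be a fixed smooth bump of integral one, supported in $\mathcal B$. Put $\hat\phi_j=\int\chi\phi_j$ and $\hat\omega_j=\int\chi\omega_j$. Let $\hat p_j$ be the probability vector on $I$ proportional to $\e^{a(\hat\phi_j-\lambda\iota j)}$, with mean $\hat\E$. It is comparable to $p_j(X)$ for $X\in\mathcal B$, so
\[
 \max_{j\in I}p_j(X_0)\lesssim\sum_{j\in I}|\hat p_{j+1}-\hat p_j|\lesssim\iota\,\hat\E|\hat\omega-\lambda| .
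\]
As in \eqref{e:tel}, $|\hat\E\hat\omega-\lambda|\lesssim\pi(X_0)+\iota\Lambda\,\hat\E|\hat\omega-\lambda|$. Therefore
\[
 \hat\E|\hat\omega-\lambda|\lesssim\pi(X_0)+\sum_{j,k}\hat p_j\hat p_k|\hat\omega_j-\hat\omega_k| .
\]
By \eqref{e:disc} and an integration by parts,
\[
 |\hat\omega_j-\hat\omega_k|\lesssim\int_{\mathcal B}\big(|\nabla\phi_j-\nabla\phi_k|+|W_j-W_k|\big)\dd X .
\]
The gradient term contributes at most $C\int_{\mathcal B}G^{1/2}$. For regular $j,k$, estimate \eqref{e:P3} gives $|W_j-W_k|\le\delta\eta_{jk}+\eps^{-3/5}(b_j+b_k)$. Pairs that contain a non-regular index contribute $O(\pi+\cS)$, by Step 1. Hence
\[
 \sum_{j,k}p_jp_k|W_j-W_k|\lesssim\delta\,\cV^{1/2}+\pi+\cS\lesssim(\cK+\pi+\cS)^{1/2}+\pi+\cS .
\]
With \eqref{e:ball}, we conclude that
\begin{equation}\label{e:spread}
 \max_{j\in I}p_j(X_0)\lesssim\iota\,\mathcal J^{-1/4}.
\end{equation}

\smallskip\noindent\textbf{Step 4:} Dependence on $\lambda$.
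Let $\sigma>0$ and $\lambda-\sigma\ge8\gamma$, and suppose that $\mathcal J(\lambda-\sigma)\le2\mathcal J(\lambda)$. Replacing $\lambda$ by $\lambda-\sigma$ multiplies $PP'$ by at least $\E\,\e^{a\sigma\iota(j-i)}$. At $(i,X_0)$ this mean is therefore at most $3$. By Markov's inequality, half of the mass of $p$ lies on $O(1/(\sigma\iota))$ indices, and \eqref{e:spread} gives $\sigma\lesssim\mathcal J^{-1/4}$.

There is thus a constant $C_1$ such that
\[
 \mathcal J\big(\lambda-C_1\mathcal J(\lambda)^{-1/4}\big)>2\mathcal J(\lambda),
\]
provided that $\mathcal J(\lambda)\ge1$ and both arguments lie in $[8\gamma,9\gamma]$. Suppose that $\mathcal J(9\gamma)\ge C_2\gamma^{-4}$ with $C_2$ large. Starting from $9\gamma$, we can then iterate this inequality indefinitely, because the decrements of $\lambda$ have sum less than $\gamma$. This contradicts $\mathcal J(8\gamma)<\infty$.
\end{proof}

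\begin{proof}[Proof of Theorem \ref{t:1}]
Assume \eqref{e:boot}, and let $S_1\le S'\le S\le S_*$. We claim that $\bar\phi$ satisfies \eqref{e:freq} with $E\lesssim\gamma^{-1/4}$. If $S-S'\le2$, this follows from the first part of Lemma \ref{l:hj}.

Otherwise $S_*\ge2$. Fix $X$. The rescaled times $d\eps^2\tau_j$ have spacing $\iota(1+o(1))$, and those in $[S_1,S_*]$ satisfy $\phi_j=\bar\phi(d\eps^2\tau_j)+O(1)$. Let $i$ be the last index with $d\eps^2\tau_i\le S'+1$. Keep in $P$ only the terms whose rescaled times lie in $[S-1,S]$, and in $P'$ only those with times in $[S',S'+1]$. By the first part of Lemma \ref{l:hj} and Proposition \ref{p:freq},
\[
 \bar\phi(S)-\bar\phi(S')\le10\gamma(S-S')+\frac1a\log(C\gamma^{-4})+C .
\]
Since $a=16$, the claim follows.

By Lemma \ref{l:reg}, $|\nabla_x\theta|\le\sqrt\mu+o(\eps)$ for $t\le T$, and $|\nabla_x\theta-\nabla_x\bar\theta|\la\eps^2$ for $t\ge T$. Lemma \ref{l:hj} now gives
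\[
 |\nabla_x\theta|\le C\gamma^{1/4}\eps+o(\eps)\qquad\text{on }[0,T_*].
\]
We fix $\gamma$ so that the right-hand side is at most $\eps/2$ for small $\eps$. The second bound in \eqref{e:boot} was improved in Lemma \ref{l:reg}. Both bounds hold strictly at $t=0$, so by local well-posedness and continuity they hold for all $t\ge0$. Since $\eps=\sqrt{\mu/\kappa}$ and $\kappa$ is now fixed, the theorem follows.
\end{proof}

\section{Asymptotic behavior}\label{s:7}

We prove Theorem \ref{t:2}. Now $T_*=\infty$ and all functions are periodic in $X$. Constants denoted $C_\Gamma$ may depend on $\Gamma$, $\eps$ and the solution. In particular, weights at different points agree up to a factor $C_\Gamma$.

There is an index $i_*$ such that every $j\ge i_*$ is regular at every $X$. For intervals contained in $[i_*,\infty)$, we have $\beta_0=0$ and $\beta_1\lesssim\eps\pi$. Proposition \ref{p:key} then reduces to
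\begin{equation}\label{e:torus}
 \Delta\Phi\ge G+\mathsf f-C|\nabla\Phi|-C\delta(\cK+\pi).
\end{equation}
We shall apply Lemma \ref{l:ell} to $\psi=\max\Phi-\Phi$, at a point where $\psi$ vanishes. Norms and integrals below are taken over the torus.

\smallskip\noindent\textbf{Step 1:} Existence of a periodic solution.
Let $\lambda^+$ and $\lambda^-$ be the upper and lower limits of $\phi_j(0)/(\iota j)$ as $j\to\infty$, and let $\sigma>0$ be small. Take $\phi'=\phi$, $\lambda=\lambda^++\sigma$, $\lambda'=\lambda^--\sigma$, $I=[i,\infty)$ and $I'=[i',\infty)$. Write $P_i$ for $P$ at $X=0$. The weight of the left endpoint is $1-P_{i+1}/P_i$. The sum of these weights over $i_*\le i<l$ is at most
\[
 \log(P_{i_*}/P_l)\le C_{\Gamma,\sigma}-a(\phi_l(0)-\lambda\iota l),
\]
which is at most $2a\sigma\iota l$ for infinitely many $l$. Hence there are arbitrarily large $i$ with $p_i(0)\le3a\sigma\iota$. We choose $i'$ in the same way.

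Now $\pi\le C_\Gamma\sigma$ and $\mathsf f\ge-C\pi$. By \eqref{e:torus} and Lemma \ref{l:ell}, $\int G\le C_\Gamma\sigma$. Neighboring weights are comparable, so for each $m_0$ there is $j\ge i$ with
\[
 \sum_{m=0}^{m_0}\|\nabla\phi_{j+m}-\nabla\phi_j\|_{L^2}^2\le C_{\Gamma,m_0}\,\sigma .
\]
We let $\sigma\to0$, and then $m_0\to\infty$. By compactness, a sequence of time translates of $u$ converges to an entire solution whose phases $\phi_j^*$ have gradient independent of $j$. For this solution, \eqref{e:P1} and \eqref{e:P2} give $Jw^{j+1}=Jw^j$. Thus $v$ is $T$-periodic in $s$, and $\tau(s+T,x)-\tau(s,x)$ is constant. The solution is therefore periodic in time, and $\phi_j^*=\phi_0^*+\lambda_*\iota j$ for some $\lambda_*$.

\smallskip\noindent\textbf{Step 2:} Convergence.
Let $\phi$ now belong to any solution as in the theorem. Take $\phi'=\phi^*$, $\lambda=\lambda'=\lambda_*$, a finite interval $I=[i_0,i_1]$ with $i_0\ge i_*$, and a finite interval $I'$. Then $p'$ is uniform, $\Var'(\nabla\phi')=0$, and $\nabla\Phi=\E\nabla\phi-\nabla\phi_0^*$. Letting the length of $I'$ tend to infinity in \eqref{e:torus}, we obtain
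\[
 \Delta\Phi\ge G+\frac{p_{i_1}}{4a\iota}-C|\nabla\Phi|-C\delta\cK-C\,\frac{p_{i_0}}\iota .
\]
Lemma \ref{l:ell} yields
\begin{equation}\label{e:conv}
 \int\big(G+|\nabla\Phi|\big)\dd X+p_{i_1}(0)\le C_\Gamma\,p_{i_0}(0).
\end{equation}
In particular, $y_j=\phi_j(0)-\lambda_*\iota j$ satisfies $y_{i_1}-y_{i_0}\le C_\Gamma$. Exchanging the roles of $\phi$ and $\phi^*$ gives $y_{i_1}-y_{i_0}\ge-C_\Gamma$. So $y_j$ is bounded, and hence $\theta-\Omega t$ is bounded for a constant $\Omega$ determined by $\lambda_*$.

All weights $p_j$ are now comparable to $1/|I|$, and \eqref{e:conv} becomes
\[
 \sum_{j\in I}\|\nabla\phi_j-\nabla\phi_0^*\|_{L^2}^2\le C_\Gamma ,
\]
uniformly in $I$. Thus $\nabla\phi_j\to\nabla\phi_0^*$ in $L^2$. By \eqref{e:P1} and \eqref{e:P2}, $Jw^j$ converges locally uniformly to the corresponding function for the periodic solution. This means that $u(t)$ converges uniformly to the periodic orbit.

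\smallskip\noindent\textbf{Step 3:} The frequency.
We return to the variables $(t,x)$. Let $\psi_1>0$ be the principal eigenfunction of $d\Delta+\alpha V$. Since $|V|+|\lambda_1|\lesssim\eps^2$, Harnack's inequality and the interior gradient estimate on balls of radius $1/\eps$ give $|\nabla\psi_1|\lesssim\eps\psi_1$, uniformly in $\Gamma$. By \eqref{e:avg} and \eqref{e:div}, the function $Z=\e^{\alpha(\bar\theta-t)}$ satisfies
\[
 Z_t=d\Delta Z+\alpha(V+\operatorname{div}\Xi+R_3)Z,\qquad|\nabla Z|\lesssim\eps Z .
\]
Multiplying by $\psi_1$ and integrating by parts, we obtain
\[
 \Big|\frac{\mathrm d}{\mathrm dt}\log\int\psi_1Z\dd x-\lambda_1\Big|\la\eps^3 .
\]
Hence $|\alpha(\Omega-1)-\lambda_1|\le C\mu^{4/3}$, which completes the proof of Theorem \ref{t:2}.\qed

\section{Examples and perspectives}\label{s:8}

\subsection{Media without nonlinear dispersion}

\begin{proof}[Proof of Theorem \ref{t:3}]
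Let $h=c\mu\cos(2\pi x_1/L)f(u)$ with $L\ge2\pi$. For a small fixed $c>0$ this is $\mu$-admissible, and $V=c\mu\cos(2\pi x_1/L)$. Suppose that $|\nabla\theta|\le C\sqrt\mu$ for as long as the solution stays in $\mathcal U$, and put $\eps=(C+2)\sqrt\mu$. By Lemma \ref{l:reg} and continuation, \eqref{e:boot} holds for all times.

Let $m(t)$ be the mean of $\bar\theta\cos(2\pi x_1/L)$ over a period in $x_1$. The gradient bound gives $|m|\lesssim\eps L$. On the other hand, \eqref{e:avg} and \eqref{e:div} with $q=0$ give
\[
 m'(t)\ge\frac{c\mu}2-O(\eps/L)-O(\eps^{8/3}).
\]
For small $\mu$, and $L$ a large multiple of $\mu^{-1/2}$, the right-hand side is at least $c\mu/4$. This contradicts the boundedness of $m$.
\end{proof}

\subsection{The Ginzburg--Landau equation in a potential}

Consider the basic model of a driven condensate in a real potential $V_0$,
\[
 u_t=(1+ib)\Delta u+\big(1+i\mu V_0(x)\big)u-(1-ic)|u|^2u,\qquad u\in\mathbb C,\quad c\ne0 .
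\]
For $\mu=0$ it has the oscillation $u_*=\e^{ict}$, with phase $\theta=c^{-1}\arg u+\log|u|$. In the rotating frame, the linearization at wavenumber $k$ has trace $-2-2k^2$ and determinant $2(1-bc)k^2+(1+b^2)k^4$. One finds $d=1-bc$, $q=-c(b+c)$ and $V=\mu V_0/c$. Theorems \ref{t:1} and \ref{t:2} therefore apply when $bc<1$ and $b+c\ne0$. The results are deterministic, so they cover every realization of a random potential whose $C^K$ norm is bounded by a fixed constant.

\subsection{Discussion}

The exponent $1/2$ in Theorem \ref{t:1} reflects the balance between $q|\nabla\theta|^2$ and $V$. Regions of different natural frequency compensate for the difference by carrying waves of wavenumber $O(\sqrt\mu)$. When $q=0$ only diffusion is available, and the gradient needed grows with the size of the regions.

Several questions remain open. Theorem \ref{t:2} gives no rate of convergence, and we expect that none is uniform in $\Gamma$. On the whole space we have shown that all points share the same upper and lower mean frequencies, but not that these two numbers agree. Finally, our initial data contain no phase singularities. It would be interesting to know how a weakly disordered medium selects its frequency when its pacemakers compete with spiral waves.

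\end{document}
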